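# When do sophisticated students prefer Deferred Acceptance? A sharp dichotomy for multi-district school choice

Claude

*Autonomous unpublished manuscript*

## Abstract

Gonczarowski, Yin and Zhang showed that in a random two-district market with $n$ students, an expected $\Omega(1)$ sophisticated students strictly prefer their district to use Deferred Acceptance rather than the Boston Mechanism. They conjectured that this is tight. We show that the true order is $\Theta(n)$ for every fixed list length $k\ge3$. The order is $\Theta(1)$ if $k=2$, or if sincere students cannot optimize their choice of district. We also determine the order of the number of sophisticated students who gain when a sincere student becomes sophisticated, and we prove that pure equilibria always exist.

## 1. Model and previous results

We use the model of Gonczarowski, Yin and Zhang [GYZ]. Schools have strict priorities and are divided into districts. Each district runs either the Boston Mechanism (BM) or student-proposing Deferred Acceptance (DA). In round $\rho$ of BM, each unassigned student applies to the $\rho$-th school she submitted, and schools permanently fill their remaining seats by priority.

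Each student has a home district and a strict list of acceptable schools. She enrolls in one district and submits a ranking of acceptable schools there.

- A *constrained* student must enroll at home. An *unconstrained* student chooses her district strategically.
- A *sincere* student submits her true list restricted to that district. A *sophisticated* student does so under DA, but chooses her submission strategically under BM.

An *equilibrium* is a pure Nash equilibrium in which unassigned students enroll at home, which is the tie-breaking rule of [GYZ]. A student *strictly (weakly) prefers* a change if she strictly (weakly) prefers her assignment in every equilibrium after the change to her assignment in every equilibrium before it. To *promote* a sincere student is to make her sophisticated.

The uniform $(n;k)$ market has two districts $L,R$, $n$ students, and $n$ schools of capacity one. School locations, priority orders and lists of $k$ distinct schools are uniform and independent. Each student independently draws one of eight categories (sophistication, constraint, home). Fix $p>0$. We consider three versions.

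- **Model U** (the main model of [GYZ]). Every category has probability at least $p$.
- **Model C.** All sincere students are constrained. The six remaining categories each have probability at least $p$.
- **Model P.** This is Model U, except that each sincere unconstrained student chooses her district by a fixed rule. The rule depends only on her home and her *district pattern*, the sequence of districts of the schools on her list. This includes all positional heuristics of [GYZ, §6.2]. We treat such a student as constrained, with the selected district as her home.

Let $W$ be the number of sophisticated students who strictly prefer $L$ to switch from BM to DA, with the mechanism of $R$ fixed. In Models U and C, let $V$ be the number of sophisticated students who strictly prefer the promotion of at least one sincere student, with both mechanisms fixed.

**Previous results.** For a single district, the results of Pathak and Sönmez [PS] imply that both counts are zero. The two main theorems of [GYZ] concern Model U with fixed $k$:

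- **[GYZ, Theorem 3.1].** If $k\ge3$ and some district uses BM, then $\mathbb EV=\Omega(n)$. The students counted there prefer the promotions of distinct sincere students, and weakly prefer every other promotion.
- **[GYZ, Theorem 4.1].** If $k\ge2$, then $\mathbb EW=\Omega(1)$.

These are stated for $k=3$ and $k=2$ respectively, with the remark that the proofs extend to larger constant $k$. In their §7, the authors conjecture that the second bound is tight, "perhaps up to logarithmic factors if preference list lengths are not held constant." In §6.1 they show that their method cannot give a linear bound on $V$ in Model C, and note that this does not rule out other methods. I know of no later improvement, and of no nontrivial upper bound on either count.

## 2. New results

The first theorem raises the bound of [GYZ, Theorem 4.1] from constant to linear. It also gives the conclusion of their Theorem 3.1 for the same students, with high probability.

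**Theorem 1.** Consider Model U with $n$ larger than an absolute constant and $3\le k\le\ln n$. Put $\tau=2^{-12}p^5e^{-8k}$. With probability at least
$$1-2e^{-n/18}-\exp\left(-\frac{\tau^2n}{25(k+1)^2}\right),$$
there are at least $\tau n$ sophisticated constrained residents of $L$, each with her entire list in $L$, for whom the following hold whichever mechanism $R$ uses.

(a) Each gets her first choice in every equilibrium when $L$ uses DA, and her second choice in every equilibrium when $L$ uses BM.

(b) When $L$ uses BM, each strictly prefers the promotion of a distinct sincere student, and weakly prefers every other promotion.

Thus the conjecture fails for every fixed $k\ge3$. Its version with logarithmic factors fails too, since $W=n^{1-o(1)}$ with high probability when $3\le k=o(\log n)$.

The second theorem shows that both hypotheses, $k\ge3$ and the presence of optimizing sincere unconstrained students, are necessary. In particular, it proves the conjecture for $k=2$.

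**Theorem 2.** For fixed $k\ge2$ and $p$, the orders of magnitude as $n\to\infty$ are as follows. The first column holds for either mechanism in $R$.

| | $\mathbb EW$ | $\mathbb EV$, one BM and one DA | $\mathbb EV$, both BM |
|---|---|---|---|
| Model U, $k\ge3$ | $\Theta(n)$ | $\Theta(n)$ | $\Theta(n)$ |
| Model U, $k=2$ | $\Theta(1)$ | $\Theta(1)$ | $0$ |
| Model C, $k\ge2$ | $\Theta(1)$ | $\Theta(1)$ | $0$ |

In Model P, $\mathbb EW=\Theta(1)$ for every $k\ge2$.

If both districts use DA, promotion does not change the game, so $V=0$. The main new entries are the linear bound on $W$ and all the $O(1)$ upper bounds. The linear bounds on $\mathbb EV$ are due to [GYZ], and the zero in Model C is implicit in their §6.1.

**Tools and credit.** We use three standard facts.

- DA produces the student-optimal stable matching, whatever the order of proposals [GS; RS].
- All stable matchings of a market match the same set of students (the rural hospitals theorem; see [RS]).
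- If changing the $a$-th of several independent variables changes $f$ by at most $c_a$, then $\Pr(f\le\mathbb Ef-x)\le\exp(-2x^2/\sum_a c_a^2)$ (McDiarmid's inequality [M]).

The augmented market in §3 is from [PS], as extended in [GYZ]. The configuration in §4 builds on the example in [GYZ, §3.1]. The pointers in §5 come from the theory of rotations and stable improvement cycles [IL; EE]. The idea that chains of reassignments end quickly at unpopular schools is from Immorlica and Mahdian [IM].

## 3. Equilibria exist

Comparisons over all equilibria would be vacuous without existence. In this section, capacities and the number of districts are arbitrary.

A school is *feasible* for a student if it is on her list and she may enroll in its district. If $i$ is sincere and $s$ is in a BM district, the *tier* of the feasible pair $(i,s)$ is the position of $s$ among $i$'s schools in that district. Every other feasible pair has tier 1.

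The *augmented market* $A$ is the single matching market in which students rank their feasible schools truthfully. Schools rank students by tier, smaller first, and then by priority.

**Proposition 3.** Let $\mu$ be stable in $A$. Let each student $i$ enroll in the district of $\mu(i)$, or at home if she is unmatched. Let sophisticated students in BM districts submit only $\mu(i)$, or nothing if unmatched. This profile is an equilibrium. Its outcome $\nu$ agrees with $\mu$ in BM districts, and $\nu(i)\succeq_i\mu(i)$ for all $i$.

*Proof.* **BM districts.** We claim that each pair of $\mu$ is formed in the round equal to its tier, and that no other application succeeds. Suppose this holds before round $\rho$. The students matched to $s$ by $\mu$ at tier $\rho$ then apply to $s$ in round $\rho$. If nobody else applies, they are admitted.

Any other applicant $x$ is sincere, has tier $\rho$ at $s$, and prefers $s$ to $\mu(x)$. By stability, $\mu$ fills $s$ with students ranked above $x$ in $A$. Each of them was admitted earlier or applies now with higher priority than $x$. So they take all the seats, proving the claim.

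**DA districts.** The *submarket* of a district consists of its schools and its enrolled students. The restriction of $\mu$ is stable in this submarket. Hence DA matches the same students as $\mu$, and makes each weakly better off. Together with the BM case, this also shows that all unassigned students are enrolled at home.

**Deviations.** Suppose $x$ deviates and obtains $s\succ_x\mu(x)$. By stability, $\mu$ fills $s$ with students ranked above $x$ in $A$.

If $s$ is in a BM district and $x$ is sophisticated, these students have tier 1 and higher priority than $x$. They all apply in round 1, so $x$ cannot obtain $s$.

If $s$ is in a BM district and $x$ is sincere, then $x$ has newly entered this district. Her applications before $s$ were rejected, so they did not affect those rounds. The argument for BM districts shows that $s$ also rejects her.

If $s$ is in a DA district, then again $x$ has newly entered it. Add $x$ to its submarket, keeping only the schools she prefers to $\mu(x)$. The outcome of the deviation is stable in this market and matches $x$. The restriction of $\mu$ is also stable there and leaves $x$ unmatched. This contradicts the rural hospitals theorem. ∎

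## 4. Proof of Theorem 1

Consider the following configuration, with $\ell_1,\dots,\ell_4\in L$ and $r\in R$.

| Student | Category | List begins |
|---|---|---|
| $a$ | sincere, constrained to $L$ | $\ell_1$ |
| $b$ | sincere, constrained to $L$ | $\ell_2$ |
| $j$ | sincere, unconstrained | $\ell_1,\ell_2,r$ |
| $u$ | sophisticated, unconstrained | $r,\ell_3$ |
| $i$ | sophisticated, constrained to $L$ | $\ell_3,\ell_4$ |

The priorities satisfy
$$\ell_1:a>j,\qquad \ell_2:j>b,\qquad r:j>u,\qquad \ell_3:u>i.$$
The rest of $i$'s list lies in $L$. Here and in §7, a *copy* of a configuration also requires that its schools appear on no list except in the displayed positions.

**Equilibrium outcomes in a copy.** Student $a$ gets $\ell_1$, and $i$ can always secure $\ell_4$ or better.

Suppose $L$ uses BM and $j$ is sincere. Then $b$ gets $\ell_2$ in round 1, because $j$ does not apply there in that round. Student $j$ can secure $r$ by enrolling in $R$, so she gets $r$ in every equilibrium. Thus $u$ does not get $r$. She can secure $\ell_3$, so she gets it. Hence $i$ gets $\ell_4$.

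Suppose instead that $L$ uses DA, or that $j$ is promoted. Now $j$ can secure $\ell_2$, so in every equilibrium she enrolls in $L$ and gets it. Then $u$ can obtain her first choice $r$, so she enrolls in $R$. Hence $i$ gets $\ell_3$.

This gives (a) and the strict preference in (b). The weak preference holds because $i$ can secure $\ell_4$ after any promotion.

**Counting copies.** A copy is determined by any one of its students or schools, together with that member's role. Indeed, a student's list identifies her displayed schools, and the students listing a displayed school are distinguished by its priority order. So distinct copies have distinct students $i$ and distinct students $j$. Also, each student or school belongs to at most five copies.

By Hoeffding's inequality, both districts have at least $n/3$ schools with probability at least $1-2e^{-n/18}$. Condition on such locations. For large $n$, there are at least $n^5/2$ ordered choices of students and $(n/4)^5$ ordered choices of schools. For each choice:

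- The categories and priorities are correct with probability at least $2^{-4}p^5$.
- The nine displayed list entries are correct with probability at least $n^{-9}$.
- Each of the remaining $k-2$ entries of $i$ lies in $L$ and avoids the five schools with conditional probability at least $1/4$.
- All other entries avoid the five schools with conditional probability at least $(1-5/(n-k))^{kn}\ge e^{-6k}$.

The expected number of copies is therefore at least
$$2^{-11}p^5\,4^{-k}e^{-6k}\,n\ \ge\ 2\tau n.$$

Changing one student's category and list destroys only copies that contain her or a school on her new list. By symmetry, it changes the count by at most $5(k+1)$. Changing one priority order changes the count by at most 5. McDiarmid's inequality bounds the probability of having fewer than $\tau n$ copies by $\exp(-\tau^2n/(25(k+1)^2))$. ∎

## 5. In the remaining cases, a gain requires a cycle

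From now on all capacities are one.

### 5.1 Pointers

We view a matching market as a bipartite graph in which each vertex strictly ranks its edges. Parallel edges are allowed, as they will be needed in §6.

Given a matching $\gamma$, an edge is *desired* if its student is unmatched or strictly prefers it to her matched edge. Thus $\gamma$ is stable exactly when the school of every desired edge holds an edge that it ranks higher.

Let $\operatorname{top}(s)$ be the student on the highest-ranked desired edge at $s$. Define
$$g(v)=\operatorname{top}(\gamma(v)),$$
where $\gamma(v)$ is $v$'s school. This is undefined if $v$ is unmatched or her school has no desired edge. The *orbit* of $v$ is the sequence $v,g(v),g(g(v)),\dots$. It is *cyclic* if it never terminates, that is, if it eventually enters a cycle.

**Lemma 4.** Let $\gamma$ be stable.

(a) A student who strictly prefers another stable matching $\gamma'$ has a cyclic $g$-orbit.

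(b) The map $g$ has no cycle if and only if $\gamma$ is student-optimal. In particular, at most one stable matching has no $g$-cycle.

*Proof.* (a) Let $G$ be the set of students who strictly prefer $\gamma'$. For $v\in G$, her $\gamma'$-edge is desired under $\gamma$. So its school holds a better edge in $\gamma$, belonging to some student $\phi(v)$. Stability of $\gamma'$ forces $\phi(v)\in G$. The map $\phi:G\to G$ is injective, hence bijective.

Therefore every $w\in G$ is matched by $\gamma$ to a school whose $\gamma'$-edge $e$ is desired under $\gamma$. The top desired edge $e^*$ at that school is $e$ or is ranked above $e$. By stability of $\gamma'$, the student $g(w)$ holds $e^*$ or a better edge in $\gamma'$. So $g(w)\in G$, and $g$ maps $G$ into itself.

(b) If there is no cycle, (a) gives optimality. If there is a cycle, move $g(v)$ to the top desired edge at $\gamma(v)$, for every $v$ on the cycle. These students gain, and no new edge becomes desired. Each affected school holds an edge ranked above all its remaining desired edges. The new matching is stable, so $\gamma$ was not student-optimal. ∎

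We also need a pointer that respects districts. The *label* of a student is the district of her school under $\gamma$, or her home if she is unmatched. Define $\operatorname{loc}(s)$ like $\operatorname{top}(s)$, but using only students labelled with the district of $s$. Put
$$h(v)=\operatorname{loc}(\gamma(v)).$$

If the $h$-orbit of $i$ is cyclic, let $Y(i)$ consist of $i$ and all students with a desired edge at a school held by a member of that orbit. The set $Y(i)$ contains the orbit. Call $(i,j)$ *linked* if the $h$-orbit of $i$ is cyclic and the $g$-orbit of $j$ meets $Y(i)$.

### 5.2 Tame instances

Call an instance *tame* if every sincere student with two feasible schools in one district has no feasible school in the other. All instances of Models C and P are tame, and so are all instances with $k=2$. Promotion preserves tameness.

The *reduced market* $B$ is obtained from $A$ by deleting all pairs of tier at least 2. Its schools therefore use their original priorities. Call a student *cut* if she loses a pair. In a tame instance, a cut student has all her feasible schools in one BM district, and keeps only the first of them.

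Let $\mu$ and $\beta$ be the student-optimal stable matchings of $A$ and $B$. Let $\nu$ be the equilibrium outcome obtained from $\mu$ by Proposition 3.

**Lemma 5.** In a tame instance, every sophisticated student $i$ has $\nu(i)\succeq_i\beta(i)$. If the preference is strict, then $i$ is enrolled in a DA district and her $h$-orbit in $(B,\beta)$ is cyclic.

*Proof.* Run DA in $A$, postponing all proposals of tier at least 2. The first phase is a complete run of DA in $B$. The later proposals have tier at least 2, so they never displace a tier-1 proposal. Hence $\mu$ and $\beta$ agree on all uncut students, including $i$.

Proposition 3 now gives the weak preference, and shows that it can be strict only if $i$ is enrolled in a DA district $d$. In that case both $\mu$ and $\nu$ restrict to stable matchings of the submarket of $d$. By Lemma 4(a), the $g$-orbit of $i$ in that submarket, under $\mu$, is cyclic.

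Every student with a feasible school in $d$ is uncut. She therefore has the same school and desired edges under $\mu$ and $\beta$, and she enrolls in $d$ exactly when her label is $d$. So this orbit is the $h$-orbit of $i$ in $(B,\beta)$. ∎

For an instance $\omega$, including its mechanisms, define:

- $X(\omega)$, the number of students whose $h$-orbit is cyclic for some stable matching of $B$;
- $X_j(\omega)$, the number of students $i$ such that $(i,j)$ is linked for some stable matching of $B$.

Write $\omega^j$ for the instance with $j$ promoted.

**Lemma 6.** For a tame instance:

(a) $W\le X$, where $X$ is evaluated with $L$ using DA.

(b) In Models U and C,
$$V\le X(\omega)+\sum_{j\text{ sincere}}X_j(\omega^j),$$
and $V=0$ if both districts use BM.

*Proof.* Appending schools to the ends of some lists makes every other student weakly worse off in the student-optimal stable matching. To see this, run DA and postpone the new proposals. By tameness, switching $L$ to DA changes $B$ only in this way. So does promoting a student.

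(a) If $i$ is counted by $W$, then
$$\nu^{\rm DA}(i)\succ_i\nu^{\rm BM}(i)\succeq_i\beta^{\rm BM}(i)\succeq_i\beta^{\rm DA}(i).$$
Apply Lemma 5.

(b) Suppose the sophisticated student $i$ strictly prefers the promotion of $j$. With superscript $j$ referring to $\omega^j$,
$$\nu^j(i)\succ_i\nu(i)\succeq_i\beta(i)\succeq_i\beta^j(i).$$
By Lemma 5, some district uses DA, and the $h$-orbit of $i$ in $(B^j,\beta^j)$ is cyclic. If $(i,j)$ is linked there, then $i$ is counted by $X_j(\omega^j)$. Suppose it is not linked. We construct a stable matching $\gamma$ of $B$ in which $i$ has the same $h$-orbit.

If $\beta^j$ uses only edges of $B$, take $\gamma=\beta^j$.

Otherwise, $j$ is matched by an edge missing from $B$. By Lemma 4(b), her $g$-orbit $j=v_0,\dots,v_m$ terminates. Unmatch $j$, and move $v_{a+1}$ to $\beta^j(v_a)$ for $0\le a<m$. The old school of $v_m$, if there is one, becomes empty, and it had no desired edge. Each refilled school receives its top desired edge. No new edge becomes desired, because the movers gain and $j$'s only edge in $B$ was already desired. The resulting matching $\gamma$ is stable in $B$.

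In both cases, only students on the $g$-orbit of $j$ change their school, label or desired edges, and nobody acquires a desired edge. None of these students is in $Y(i)$. Hence the $h$-orbit of $i$ is unchanged, and $i$ is counted by $X(\omega)$. ∎

## 6. Cycles affect few students

**Proposition 7.** Fix $k$ and $p$. In each of the three models, and for each pair of mechanisms,
$$\mathbb EX=O(1)\qquad\text{and}\qquad\sum_j\mathbb EX_j=O(1).$$

The pointers depend on a stable matching, which depends on the whole market. The proof removes this dependence by comparing stable matchings with uniformly random bijections.

### Step 1. Independent list entries

Give each student $k$ ordered *slots*. Each slot independently receives a uniform school and a uniform score in $[0,1]$. Schools rank slots by score.

Whether a list entry is kept in $B$ depends only on the student's category and district pattern. We apply the same rule to slots. This defines $B$ as a multigraph whose edges are the retained slots.

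The probability that no list repeats a school is
$$\prod_{a=0}^{k-1}(1-a/n)^n\longrightarrow e^{-k(k-1)/2}>0.$$
Conditioned on this event, $B$ has its original distribution. So it suffices to prove the proposition in the slot model.

### Step 2. Many schools are quiet

Call a school *quiet* in a matching if it is filled and has no desired edge. Put $c=pe^{-k}/4$.

Let $Z_d$ count the schools in district $d$ that occur in exactly one slot, where that slot is the first slot of a sophisticated resident of $d$. Such a slot is retained. It belongs to every stable matching, and its school is quiet. We have
$$\mathbb EZ_d\ge\tfrac12pn(1-1/n)^{kn-1}=(2c+o(1))n.$$
Changing one slot's school, one category or one location changes $Z_d$ by at most 2. By McDiarmid's inequality, with probability $1-e^{-\Omega(n)}$, every stable matching has at least $cn$ quiet schools in each district.

Since $X\le n$ and $\sum_jX_j\le n^2$, the exceptional event contributes $o(1)$ to both expectations.

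### Step 3. Skeletons and completions

For the rest of the proof, condition on the categories, the school locations and all district patterns. The retained slots are then fixed. Each slot's school is independently uniform in a prescribed district.

The *skeleton* $\sigma$ of a stable matching records:

1. which slots are matched, and hence which are desired;
2. the school of each desired slot;
3. the order of the desired slots at each school;
4. the sets $F_L,F_R$ of filled schools in the two districts.

It does not record which filled school belongs to which matched slot. A *completion* $\pi$ of $\sigma$ is any district-preserving bijection from the matched slots to $F_L\cup F_R$. There are $N(\sigma)=|F_L|!\,|F_R|!$ completions.

The skeleton determines the labels, the quiet schools, and the maps $\operatorname{top}$ and $\operatorname{loc}$. The pair $(\sigma,\pi)$ determines $g$, $h$ and the linked pairs. Call $\sigma$ *good* if each district has at least $cn$ quiet schools.

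Let $n_d$ be the number of schools in $d$, and $m_d$ the number of matched or desired slots in $d$. Let $\delta(s)$ be the number of desired slots at $s$. The market has a stable matching described by $(\sigma,\pi)$ exactly when:

- all matched and desired slots receive the prescribed schools; and
- at each filled school, the matched slot outranks the desired slots, and these are in the prescribed order.

This event has probability
$$w(\sigma)=\prod_{d}n_d^{-m_d}\prod_{s\in F_L\cup F_R}\frac1{(\delta(s)+1)!},$$
which does not depend on $\pi$.

**Lemma 8.** If $\sigma$ is good and $\pi$ is a uniform completion, then $g$ has no cycle with probability at least $c^2$.

*Proof.* We use a determinant as in the matrix-tree theorem. Index a matrix $Q$ by the matched students, with $Q_{vw}=1$ if $g(v)=w$ and $Q_{vw}=0$ otherwise.

If $g$ has no cycle, then $Q$ is nilpotent and $\det(I-Q)=1$. If $g$ has a cycle, the indicator vector of that cycle is in the left kernel of $I-Q$. Expanding in principal minors gives
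$$\Pr(g\text{ has no cycle})=\mathbb E\det(I-Q)=\sum_S(-1)^{|S|}\,\mathbb E\det Q[S].$$

Suppose $S$ contains two students with the same label. Swapping their schools preserves the distribution of $\pi$ and swaps two rows of $Q[S]$. Hence $\mathbb E\det Q[S]=0$. Only the empty set, singletons, and pairs with different labels remain.

Let $M_{de}$ be the fraction of schools $s\in F_d$ for which $\operatorname{top}(s)$ is a matched student labelled $e$. The singletons contribute $-M_{LL}-M_{RR}$. Rows with different labels are independent, so the pairs contribute $M_{LL}M_{RR}-M_{LR}M_{RL}$. The probability is therefore
$$(1-M_{LL})(1-M_{RR})-M_{LR}M_{RL}.$$
Since $\sigma$ is good, each row of $M$ sums to at most $1-c$. So this expression is at least $(c+M_{LR})(c+M_{RL})-M_{LR}M_{RL}\ge c^2$. ∎

By Lemma 4(b), each market has at most one stable matching without a $g$-cycle. Taking expectations and applying Lemma 8,
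$$c^2\sum_{\sigma\text{ good}}w(\sigma)N(\sigma)\le1.$$
Consequently, for every nonnegative function $f$,
$$\mathbb E\sum_{\substack{(\sigma,\pi)\text{ stable}\\ \sigma\text{ good}}}f(\sigma,\pi)
=\sum_{\sigma\text{ good}}w(\sigma)N(\sigma)\,\mathbb E_\pi f(\sigma,\pi)
\le c^{-2}\max_{\sigma\text{ good}}\mathbb E_\pi f(\sigma,\pi).\tag{1}$$

It remains to bound the expected numbers of cyclic $h$-orbits and of linked pairs, for a fixed good skeleton and a uniform completion.

### Step 4. Cyclic orbits

Reveal the schools of matched students one at a time. Suppose no quiet school has yet been revealed. Then the next school is uniform on a set of at most $n$ schools that contains at least $cn$ quiet ones. Therefore:

(i) it is quiet with conditional probability at least $c$;

(ii) it equals any specified school with conditional probability at most $1/(cn)$.

Also, since each student has $k$ slots:

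(iii) each student has at most $k$ preimages under $\operatorname{top}$, and at most $k$ under $\operatorname{loc}$.

Follow the $h$-orbit of $i=v_0$. At step $a$, stop if $v_a$ is unmatched, and otherwise reveal her school $s_a$. If $\operatorname{loc}(s_a)$ is undefined, stop. If it lies in $\{v_0,\dots,v_a\}$, the orbit *closes* and we stop. Otherwise continue with $v_{a+1}=\operatorname{loc}(s_a)$.

Let $C_{i,m}$ be the event that the orbit closes at step $m$, and put $q=1-c$. By (i), each earlier step continues with conditional probability at most $q$. By (ii) and (iii), step $m$ closes with conditional probability at most $k(m+1)/(cn)$. Thus
$$\Pr(C_{i,m})\le q^m\,\frac{k(m+1)}{cn}.\tag{2}$$
Summing over $m$ and $i$, the expected number of students with a cyclic $h$-orbit is at most $k/c^3$. By (1) and Step 2, $\mathbb EX=O(1)$.

### Step 5. Linked pairs

We first bound the total size of the sets $Y(i)$. Define
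$$y(v)=\sum_{s:\ \operatorname{loc}(s)=v}\delta(s).$$
These weights depend only on $\sigma$, and $\sum_vy(v)\le kn$. On the event $C_{i,m}$,
$$|Y(i)|\le1+\sum_{a=0}^my(v_a).$$

For the terms $1+y(v_0)$, inequality (2) gives
$$\sum_i(1+y(i))\Pr(C_{i,m})\le\frac{k(k+1)}c\,(m+1)q^m.$$

Now let $1\le a\le m$. By (ii) and (iii), the conditional expected weight of the student found at step $a-1$, counted as zero if the exploration stops, is at most
$$\frac1{cn}\sum_{s:\ \operatorname{loc}(s)\text{ defined}}y(\operatorname{loc}(s))\le\frac{k^2}c.$$
Use this bound in place of $q$ for that one step in the derivation of (2). We obtain
$$\mathbb E\big[y(v_a)\mathbf 1_{C_{i,m}}\big]\le q^{m-1}\,\frac{k^2}c\cdot\frac{k(m+1)}{cn}.$$
Summing over $a$, $i$ and $m$,
$$\sum_i\mathbb E\big[|Y(i)|\,\mathbf 1\{i\text{ has a cyclic }h\text{-orbit}\}\big]\le\frac{k(k+1)}{c^3}+\frac{2k^3}{c^5}.\tag{3}$$

Next, condition on an exploration from $i$ that closes. This determines $Y(i)$. Only schools of students in $Y(i)$ have been revealed, and none of them is quiet.

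For $j\notin Y(i)$, follow the $g$-orbit of $j$ until it terminates, repeats or enters $Y(i)$. Every step reveals a new school. By (i)–(iii), a step continues with conditional probability at most $q$, and enters $Y(i)$ with conditional probability at most $k|Y(i)|/(cn)$. So $(i,j)$ is linked with conditional probability at most $k|Y(i)|/(c^2n)$.

Including the students $j\in Y(i)$, the conditional expected number of linked pairs $(i,j)$ is at most $(1+k/c^2)|Y(i)|$. By (3), the expected total number of linked pairs is $O(1)$. Inequality (1) and Step 2 give $\sum_j\mathbb EX_j=O(1)$. This proves Proposition 7. ∎

## 7. Proof of Theorem 2

The first row of the table follows from Theorem 1, the symmetry of the hypotheses in $L$ and $R$, and the bounds $V,W\le n$. All remaining cases are tame.

**Upper bounds.** Lemma 6(a) and Proposition 7 give $\mathbb EW=O(1)$. Lemma 6(b) gives the zeros.

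For fixed $j$, the map $\omega\mapsto\omega^j$ is injective on instances in which $j$ is sincere, and $\Pr(\omega)\le\Pr(\omega^j)/p$. Therefore Lemma 6(b) and Proposition 7 give
$$\mathbb EV\le\mathbb EX+\frac1p\sum_j\mathbb EX_j=O(1).$$

**Lower bounds.** For fixed $k$, the count in §4 shows that a configuration with $x$ students, $y$ schools and $e$ displayed entries has $\Omega(n^{x+y-e})$ expected copies. Requiring the rest of one list to lie in $L$ costs only a constant factor. Both configurations below have $x+y=e$ and contain no sincere unconstrained student. As in §4, distinct copies have distinct students $i$.

*The bound on $W$.* We use the example of [GYZ, §4.1], with $\ell_1,\ell_2\in L$ and $r\in R$.

| Student | Category | List begins |
|---|---|---|
| $a$ | sincere, constrained to $L$ | $\ell_1,\ell_2$ |
| $i$ | sophisticated, constrained to $L$ | $\ell_2,\ell_1$ |
| $z$ | sophisticated, unconstrained | $\ell_2,r$ |

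The priorities are $\ell_1:i>a$ and $\ell_2:a>z>i$. The rest of $i$'s list lies in $L$.

If $L$ uses BM, then $z$ can secure $\ell_2$ in round 1, so $i$ does not get it. If $L$ uses DA and $z$ enrolls there, then $z$ displaces $i$, who displaces $a$, who displaces $z$. So $z$ enrolls in $R$, and $i$ gets her first choice $\ell_2$. Hence $\mathbb EW=\Omega(1)$.

*The bound on $V$.* Let $L$ use BM and $R$ use DA. We adapt [GYZ, Proposition 6.1] so that two list entries suffice. Take $\ell_1,\ell_2\in L$ and $r_1,r_2,r_3\in R$.

| Student | Category | List begins |
|---|---|---|
| $a$ | sincere, constrained to $L$ | $\ell_1$ |
| $j$ | sincere, constrained to $L$ | $\ell_1,\ell_2$ |
| $u$ | sophisticated, unconstrained | $\ell_2,r_3$ |
| $z$ | sophisticated, unconstrained, home $L$ | $r_1,r_3$ |
| $i$ | sophisticated, constrained to $R$ | $r_1,r_2$ |
| $b$ | sophisticated, constrained to $R$ | $r_2,r_1$ |

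The rest of $z$'s list lies in $L$. The priorities are
$$\ell_1:a>j,\quad \ell_2:j>u,\quad r_1:b>z>i,\quad r_2:i>b,\quad r_3:u>z.$$

If $z$ enrolls in $R$, she displaces $i$, who displaces $b$, who displaces $z$ from $r_1$. Then $i$ gets $r_2$. If $z$ enrolls in $L$, then $i$ gets $r_1$.

While $j$ is sincere, $u$ can secure $\ell_2$ and so enrolls in $L$. Then $z$ enrolls in $R$ to get $r_3$. After $j$ is promoted, $j$ gets $\ell_2$ and $u$ gets $r_3$. Now $z$ would be unassigned in $R$, so she enrolls in her home district $L$.

Thus $i$ strictly prefers the promotion of $j$, and $\mathbb EV=\Omega(1)$. ∎

**Scope.** The upper bounds are for fixed $k$, and they use the definition of preference in [GYZ], which compares all equilibria before a change with all equilibria after it. They do not address arbitrary equilibrium selections. No constants have been optimized.
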